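\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fd}{\dim_\mathrm{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{On the Fourier dimension of graphs, without slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fraser, Orponen and Sahlsten proved, using energy estimates for sliced measures, that the graph of any function $f\colon[0,1]\to\R$ has Fourier dimension at most one. We deduce this in a few lines from Plancherel's theorem. We also shorten the proof of their theorem on Baire typical graphs, and raise its constant from $1/5$ to $1/2$.
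\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the limit that lying on a graph places on the Fourier decay of a measure. For an arbitrary function $f\colon[0,1]\to\R$, write
$$G_f:=\{(x,f(x)):x\in[0,1]\}.$$
The \emph{Fourier dimension} $\Fd G_f$ is the supremum of those $s\in[0,2]$ for which some Borel probability measure $\mu$ on $G_f$ obeys
\begin{equation}\label{decay}
|\widehat{\mu}(\xi)|\leq C|\xi|^{-s/2},\qquad \xi\in\R^2\setminus\{0\},
\end{equation}
with a finite constant $C$. It is bounded above by the Hausdorff dimension, and a set for which the two agree is called a \emph{Salem set}.

A line segment has Fourier dimension zero, and an arc of a parabola has Fourier dimension one. Rough graphs leave room for larger values: the graph of fractional Brownian motion with Hurst index $H$ almost surely has Hausdorff dimension $2-H$, see \cite{Adler}. Kahane \cite{Kahane} raised the problem of whether such random graphs are Salem sets. Fraser, Orponen and Sahlsten showed that they are not, by proving the following deterministic bound.

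\begin{theorem}[\cite{FOS}]\label{atMost}
Every function $f\colon[0,1]\to\R$ satisfies $\Fd G_f\leq 1$.
\end{theorem}

The bound is now known to be attained almost surely by Brownian graphs \cite{FS} and by fractional Brownian graphs \cite{LaiLee,LeeTindel}.

The proof in \cite{FOS} starts from the remark that \eqref{decay} with $s>1$ forces the projection of $\mu$ onto the $x$-axis to have an $L^2$ density. It then slices $\mu$ by vertical lines, bounds the Riesz energies of the slices with an inequality of Orponen \cite[Lemma 3.10]{Orponen}, and estimates the resulting singular integral. The outcome is that many vertical lines meet the graph in positive dimension, which is impossible. Mattila \cite[Chapter 6]{Mattila} also treats the theorem by slicing, and we know of no published proof that proceeds otherwise.

Our main purpose is to give a direct proof. We keep the opening remark of \cite{FOS} and replace everything after it by one observation: \emph{for a measure on a graph, $\widehat{\mu}$ has the same $L^2$ norm on every horizontal line}. The reason is that changing the vertical frequency only multiplies the projected density by a function of modulus one. Decay with $s>1$ would make these norms tend to zero. Plancherel's theorem in one variable is also an ingredient in the proof of Orponen's inequality, where it is applied to mollified measures. For graphs it turns out to suffice on its own, and no slices, energies or Hausdorff dimensions are needed.

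The other main theorem of \cite{FOS} is about \emph{typical} continuous functions. A property is typical in $C[0,1]$ if it holds on a countable intersection of dense open sets. The statement below appears in \cite{FOS} with $1/5$ in place of $1/2$.

\begin{theorem}\label{noDecay}
For a typical $f\in C[0,1]$, every Borel probability measure $\mu$ on $G_f$ satisfies
$$\limsup_{|\xi|\to\infty}|\widehat{\mu}(\xi)|\geq\frac12 .$$
Consequently $\Fd G_f=0$ for a typical $f$.
\end{theorem}

Here the central idea, approximation by staircases that follow a fine grid, is taken from \cite{FOS}. We make two changes. The open sets are defined by the position of the graph rather than by Fourier transforms, so no perturbation lemma for measures is required. Also, a two-term cosine sum is replaced by the Fej\'er kernel, as in the classical proofs of Wiener's lemma on atoms.

Both theorems are proved in Section \ref{proofs}. Section \ref{extensions} records what the same arguments give in higher dimensions and at the critical exponent.

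\section{Notation}

For any set $K\subset\R^d$, let $\cP(K)$ consist of the Borel probability measures on $\R^d$ that give full mass to some Borel subset of $K$. This includes every probability measure whose closed support lies in $K$, so the theorems hold under either reading of `a measure on $G_f$'. We use the normalisation
$$\widehat{\mu}(\xi):=\int e^{-2\pi i z\cdot\xi}\,d\mu(z).$$
Points of the plane are written $z=(x,y)$ and frequencies $\xi=(u,v)$, and $p(x,y):=x$. The distance from $t\in\R$ to $\Z$ is $\|t\|$, and $\|\cdot\|_\infty$ is the supremum norm. Finally, $a\lesssim b$ means that $a\leq Cb$ with $C$ independent of the frequency.

The only Fourier analysis we use is Plancherel's theorem, including its standard form for measures: \emph{a finite measure $\nu$ on $\R^d$ with $\widehat{\nu}\in L^2$ has a density in $L^2$.} Indeed, some $g\in L^2$ has $\widehat{g}=\widehat{\nu}$, and then $g$ and $\nu$ agree as tempered distributions.

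\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{atMost}}\label{mainProof}

Suppose that some $\mu\in\cP(G_f)$ satisfies \eqref{decay} with $s>1$.

We may assume that $f$ is a Borel function on $\R$. Indeed, by inner regularity, $\mu$ gives full mass to a $\sigma$-compact set $S\subset G_f$. The restriction of $f$ to $p(S)$ is Borel, because the preimage of a closed set $F$ is the $\sigma$-compact set $p(S\cap(\R\times F))$. Redefine $f$ to be zero off $p(S)$.

The image of $\mu$ under $p$ has Fourier transform $\widehat{\mu}(\cdot,0)$, which is bounded and, since $s>1$, square integrable. So this image is a probability measure with a density $g\in L^1\cap L^2$. As $y=f(x)$ for $\mu$ almost every $(x,y)$, we have
$$\widehat{\mu}(u,v)=\int_\R e^{-2\pi iux}\,\big[e^{-2\pi ivf(x)}g(x)\big]\,dx .$$
The function in brackets has modulus $g$, whatever the value of $v$. Plancherel's theorem therefore gives
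\begin{equation}\label{identity}
\int_\R g(x)^2\,dx=\int_\R|\widehat{\mu}(u,v)|^2\,du\qquad\text{for every }v.
\end{equation}
For $v>0$, the bound \eqref{decay} and the substitution $u=vt$ yield
$$\int_\R|\widehat{\mu}(u,v)|^2\,du\lesssim\int_\R\frac{du}{(u^2+v^2)^{s/2}}=v^{1-s}\int_\R\frac{dt}{(1+t^2)^{s/2}},$$
which tends to zero as $v\to\infty$. Hence $g=0$ almost everywhere, contradicting $\int g=1$. \qed

\subsection{Proof of Theorem \ref{noDecay}}

For $n\in\N$, let $U_n$ be the set of $f\in C[0,1]$ for which some integer $N\geq n$ satisfies
\begin{equation}\label{grid}
\max_{x\in[0,1]}\ \min\{\|Nx\|,\|Nf(x)\|\}<n^{-2}.
\end{equation}
For fixed $N$ the left side is continuous in $f$, so $U_n$ is open.

To see that $U_n$ is dense, take $f\in C[0,1]$ and $N\geq n$, and put $q_k:=\lfloor Nf(k/N)\rfloor/N$ for $0\leq k\leq N$. Define $h\in C[0,1]$ as follows: on $[k/N,(k+1)/N]$, it moves affinely from $q_k$ to $q_{k+1}$ over an initial interval of length $1/(2n^2N)$, and then stays equal to $q_{k+1}$. On the initial intervals $\|Nx\|<n^{-2}$, and elsewhere $Nh(x)\in\Z$. Thus $h\in U_n$. Since $h$ lies between $q_k$ and $q_{k+1}$ on $[k/N,(k+1)/N]$, we also have
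$$\|f-h\|_\infty\leq\frac1N+\sup_{|x-x'|\leq1/N}|f(x)-f(x')|,$$
and this tends to zero as $N\to\infty$.

Now let $f\in\bigcap_n U_n$ and $\mu\in\cP(G_f)$. Fix $n\geq7$, and choose $N\geq n$ as in \eqref{grid}. The two sets
$$A_w:=\{z\in\R^2:\|w\cdot z\|<n^{-2}\},\qquad w\in\{(N,0),(0,N)\},$$
cover $G_f$, so one of the two vectors $w$ has $\mu(A_w)\geq1/2$. For this $w$, set
$$D(z):=\frac1n\sum_{j=1}^ne^{-2\pi i j\,w\cdot z}.$$
On $A_w$ each exponential is within $2\pi/n$ of $1$, so $|D|\geq1-2\pi/n>0$ there. Expanding $|D|^2$ and separating the terms with $j=k$, we get
$$\frac12\Big(1-\frac{2\pi}{n}\Big)^2\leq\int|D|^2\,d\mu=\frac1{n^2}\sum_{j,k=1}^n\widehat{\mu}\big((j-k)w\big)\leq\frac1n+\sup_{|\xi|\geq n}|\widehat{\mu}(\xi)|.$$
Letting $n\to\infty$ finishes the proof. \qed

\section{Extensions and open questions}\label{extensions}

\subsection{Higher dimensions and the critical exponent}

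The proof of Theorem \ref{atMost} uses neither the shape of the domain nor the fact that the decay is a power. For $f\colon E\to\R^n$ with $E\subset\R^m$, write $G_f:=\{(x,f(x)):x\in E\}$.

\begin{proposition}\label{general}
Let $E\subset\R^m$ and $f\colon E\to\R^n$ be arbitrary, and let $\mu\in\cP(G_f)$. If $\omega\colon[0,\infty)\to[0,\infty)$ is non-increasing and $|\widehat{\mu}(\xi)|\leq\omega(|\xi|)$ for all $\xi\in\R^{m+n}$, then
$$\int_0^\infty\omega(r)^2r^{m-1}\,dr=\infty .$$
\end{proposition}

\begin{proof}
Suppose that the integral is finite. Then $\omega(r)\to0$ as $r\to\infty$, and $u\mapsto\omega(|u|)$ belongs to $L^2(\R^m)$. In particular $\widehat{\mu}(\cdot,0)\in L^2(\R^m)$. The derivation of \eqref{identity} now applies with $x,u\in\R^m$ and $y,v\in\R^n$, and gives
$$0<\int_{\R^m}g(x)^2\,dx=\int_{\R^m}|\widehat{\mu}(u,v)|^2\,du\leq\int_{\R^m}\min\{\omega(|u|),\omega(|v|)\}^2\,du .$$
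By dominated convergence, the last integral tends to zero as $|v|\to\infty$. This is a contradiction.
\end{proof}

Taking $\omega$ to be a power recovers the bound $\Fd G_f\leq m$, which can be found in \cite[Chapter 6]{Mattila}. In the plane, the proposition also rules out decay of order $|\xi|^{-1/2}(\log|\xi|)^{-\beta}$ for every $\beta>1/2$. It does not decide the following.

\begin{question}
Is there a function $f\colon[0,1]\to\R$ and a measure $\mu\in\cP(G_f)$ with $\widehat{\mu}(\xi)=o(|\xi|^{-1/2})$ as $|\xi|\to\infty$?
\end{question}

\subsection{Typical graphs}

(1) Theorem \ref{noDecay} holds in $C(E)$ for every non-empty closed set $E\subset[0,1]$, as was shown in \cite{FOS} with the constant $1/5$. One takes the maximum in \eqref{grid} over $E$, and extends $f$ continuously to $[0,1]$ before constructing the staircase.

(2) The proof of Theorem \ref{noDecay} only uses frequencies on the coordinate axes, and for these the constant $1/2$ is optimal. Let $f\in C[0,1]$ be non-constant. Let $\mu'$ be the image of Lebesgue measure on $[0,1]$ under $x\mapsto(x,f(x))$. Let $\mu''$ be the image of normalised Lebesgue measure on the interval $f([0,1])$ under $y\mapsto(\min f^{-1}\{y\},y)$; this map is Borel, since its first coordinate is lower semicontinuous. Then $\widehat{\mu'}(u,0)$ and $\widehat{\mu''}(0,v)$ vanish at infinity. So $\mu:=(\mu'+\mu'')/2\in\cP(G_f)$ has $\limsup|\widehat{\mu}|\leq1/2$ along both axes.

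\begin{question}
Is $1/2$ the best constant in Theorem \ref{noDecay} when all frequencies are allowed?
\end{question}

\end{document}
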